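\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline\partial}

\begin{document}

\title[Global convergence of Fubini-Study currents]{Global convergence of Fubini-Study currents for semipositive orbifold line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semipositive singular Hermitian line bundle on a connected orbifold which is complete K\"ahler outside an analytic set. We prove that the Fubini-Study currents of its high adjoint powers converge to the curvature current on the whole orbifold, with the optimal speed $(\log p)/p$, as soon as the non-pluripolar Monge-Amp\`ere measure is not zero. No strict positivity is required. We characterize the metrics for which the Bergman kernel asymptotics persist for all subspaces of codimension $o(p^n)$, and we show that maximal growth of the spaces of sections does not imply convergence. An application to zeros of random sections is given.
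\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(L,h)$ be a positive line bundle on a compact complex manifold $X$. The spaces $H^0(X,L^p)$ have Bergman kernel functions $P_p$ and induce Fubini-Study forms $\gamma_p$ on $X$, which satisfy
\[
\frac1p\,\gamma_p-c_1(L,h)=\frac1{2p}\,dd^c\log P_p\,,\qquad dd^c=\frac i\pi\,\partial\dbar\,.
\]
A theorem of Tian \cite{T} asserts that both sides tend to $0$ as $p\to\infty$. For a singular metric whose curvature is a K\"ahler current, Coman and Marinescu \cite{CM1} proved the weak form of this statement, $\frac1p\log P_p\to0$ in $L^1$. In \cite[Theorem 1.1]{CM2} they turned to semipositive singular metrics on an orbifold whose regular locus is complete K\"ahler. For the sections of $L^p\otimes K_{\cX}$ they obtained convergence on any open set where $c_1(L,h)$ is strictly positive.

These results have been extended in several directions. Sequences of line bundles with strictly positive curvature currents on compact normal spaces are treated in \cite{CMM1,CMM2}. For continuous metrics on big line bundles over compact spaces, convergence to the equilibrium current is known \cite{Be,BCMN}, also for sections vanishing along subvarieties \cite{CMN}. Finer local asymptotics for smooth semipositive metrics are studied in \cite{HsM,Ch}.

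Closest to our subject is the work of Dinh, Ma and Marinescu \cite[Theorem 1.2]{DMM} on compact K\"ahler manifolds. They obtained the speed $(\log p)/p$ for the zeros of random sections in two cases: on the set where the curvature is strictly positive, and on all of $X$ if $h$ is less singular than a metric whose curvature is a K\"ahler current. By a lemma of Darvas, Di Nezza and Lu \cite{DDL}, such a metric exists whenever $c_1(L,h)$ has positive non-pluripolar mass (see also \cite{DX}). This form of Kodaira's lemma fails on non-compact manifolds (Example \ref{E:kod}). For those we know of no earlier theorem that carries the convergence from one open set to the whole manifold.

We work under the following assumptions:

\medskip

(A) $\cX=(X,\mathcal U)$ is a connected complex effective orbifold of dimension $n\geq1$, and $\Omega$ is a Hermitian form on $\cX$.

\smallskip

(B) There is a nowhere dense closed analytic set $Z\subset X$, containing the orbifold singular locus $X^{orb}_{sing}$, such that $X\setminus Z$ admits a complete K\"ahler metric.

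\smallskip

(C) $(L,h)$ and $(E,h^E)$ are orbifold line bundles on $\cX$ with singular Hermitian metrics of semipositive curvature.

\medskip

Condition (B) holds for complete K\"ahler manifolds, Stein orbifolds and compact K\"ahler orbifolds \cite[Proposition 1.2]{CM2}. We give $K_{\cX}$ the metric induced by $\Omega$ and consider the Hilbert spaces
\[
H_p=H^0_{(2)}(\cX,L^p\otimes E\otimes K_{\cX})\,.
\]
A closed subspace $W\subset H_p$ has a Bergman kernel function $P_W$ and, if $W\neq0$, a Fubini-Study current $\gamma_W$. For $W=H_p$ we write $P_p$ and $\gamma_p$.

We identify a metric with the collection of its local weights, writing $h=e^{-2\varphi}$ and $h^E=e^{-2\rho}$. A \emph{psh metric} is one with plurisubharmonic weights. Its non-pluripolar Monge-Amp\`ere measure \cite{BT2,BEGZ} on $X^{orb}_{reg}$ is the increasing limit
\[
\langle(dd^c\psi)^n\rangle=\lim_{t\to\infty}\mathbf 1_{\{\psi>-t\}}\big(dd^c\max(\psi,-t)\big)^n.
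\]

\begin{Definition}\label{D:big}
The pair $(L,h)$ is \emph{big} if there is a psh metric $\psi\leq\varphi$ on $L$ with $\langle(dd^c\psi)^n\rangle\neq0$.
\end{Definition}

One may take $\psi=\varphi$ if $c_1(L,h)$ is strictly positive on some non-empty open set, or more generally if $\langle c_1(L,h)^n\rangle\neq0$. The latter measure may well be singular with respect to Lebesgue measure. Our main result is the following.

\begin{Theorem}\label{T:main}
Assume (A)-(C) and let $(L,h)$ be big. There exist $c>0$, $p_0\in\mathbb N$, and for each compact set $K\subset X$ a constant $C_K$, such that
\begin{equation}\label{e:main}
\int_K|\log P_W|\,\Omega^n\leq C_K\big(\log p+d^{1/n}\big)
\end{equation}
for all $p\geq p_0$ and all closed subspaces $W\subset H_p$ of codimension $d\leq cp^n$. In particular:

(i) $\frac1p\gamma_p\to c_1(L,h)$ weakly on all of $\cX$. For $p\geq p_0$ and test forms $\theta$ supported in $K$,
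\[
\Big|\Big\langle\frac1p\,\gamma_p-c_1(L,h),\theta\Big\rangle\Big|\leq C_K\,\frac{\log p}{p}\,\|\theta\|_{\mathscr C^2}\,.
\]

(ii) $\frac1p\log P_p\to0$ in $L^1_{loc}(X)$.
\end{Theorem}

Take $E$ trivial. Then the hypotheses of \cite[Theorem 1.1]{CM2}, imposed on a single small ball, already give its conclusions on the entire orbifold, with a speed of convergence. Next, suppose that $c_1(K_{\cX})\leq k\,c_1(L,h)$ for some $k\in\mathbb N$. The choice $E=L^k\otimes K_{\cX}^*$ then gives the same conclusions for $H^0_{(2)}(\cX,L^p)$. This strengthens \cite[Theorem 1.4]{CM2}, where $\Omega$ is K\"ahler with semipositive Ricci form.

Both terms in \eqref{e:main} are optimal, and so is the speed in (i) (Example \ref{E:sharp}). Assumption (B) cannot be dropped (Example \ref{E:B}). Bigness is exactly the right condition, in the following sense.

\begin{Theorem}\label{T:conv}
Assume (A)-(C). Then $(L,h)$ is big if and only if the following holds:

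\smallskip
{\rm (S)} $\frac1p\log P_{W_p}\to0$ in $L^1_{loc}(X)$ for every sequence of closed subspaces $W_p\subset H_p$ with $\codim W_p=o(p^n)$.
\end{Theorem}

For the full spaces $H_p$ alone bigness is not necessary, as the trivial bundle on an elliptic curve shows. However, it cannot be replaced by maximal growth of $\dim H_p$. In Example \ref{E:dim} we construct a semipositive metric on an ample line bundle over a surface for which all holomorphic sections are square integrable, and yet $\frac1p\gamma_p$ does not converge to $c_1(L,h)$.

On compact orbifolds no K\"ahler or Ricci assumption is needed, and the twist is arbitrary.

\begin{Theorem}\label{T:cpt}
Let $\cX$ be compact and satisfy (A), let $(L,h)$ be semipositive, and let $F$ be any orbifold line bundle with a continuous metric. The spaces $H^0_{(2)}(\cX,L^p\otimes F)$ have property {\rm(S)} if and only if $\langle c_1(L,h)^n\rangle\neq0$. In that case they satisfy all the conclusions of Theorem \ref{T:main}, where in (i) the metric of $F$ is not required to be smooth.
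\end{Theorem}

Theorem \ref{T:main} also identifies the limit when $h$ is not semipositive.

\begin{Corollary}\label{C:eq}
Assume (A)-(C), except that the weights $\varphi$ of $h$ are only locally integrable. Suppose that some psh metric $\psi$ on $L$ satisfies $\psi\leq\varphi$ a.e.\ and $\langle(dd^c\psi)^n\rangle\neq0$. Then there is a largest psh metric $\varphi_{eq}$ with $\varphi_{eq}\leq\varphi$ a.e., and $\frac1p\gamma_p\to dd^c\varphi_{eq}$ weakly on $\cX$.
\end{Corollary}

Our application concerns random zeros, in the spirit of Shiffman and Zelditch \cite{SZ}. Since $H_p$ may have infinite dimension, we use Gaussian sections as in \cite{DLM}. Let $\sigma_p=\sum_j\xi^p_jS^p_j$, where $\{S^p_j\}_j$ is an orthonormal basis of $H_p$ and $\{\xi_j^p\}_j$ are independent standard complex Gaussian variables. In finite dimension the zero divisor of $\sigma_p$ has the same law as in the spherical model of \cite[Theorem 1.6]{CM2}.

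\begin{Theorem}\label{T:SZ}
In the setting of Theorem \ref{T:main}, or of Theorem \ref{T:cpt} with $\langle c_1(L,h)^n\rangle\neq0$, almost surely $\frac1p[\sigma_p=0]\to c_1(L,h)$ on all of $\cX$, with speed $O((\log p)/p)$ on $\mathscr C^2$-bounded sets of test forms supported in a fixed compact set.
\end{Theorem}

The proof replaces strict positivity by the existence of \emph{bumps}, which are compactly supported upward perturbations of a psh metric $\psi\leq\varphi$ that remain psh. Non-zero Monge-Amp\`ere mass gives one bump, and this yields about $p^n$ global sections of controlled size (Section \ref{S:bumps}). Among them we find sections that are \emph{approximately} divisible by a polynomial of degree $\varepsilon p$ in any prescribed chart. Their limits have bumps in that chart, with quantitative bounds (Section \ref{S:proofs}).

Several ingredients are classical. The use of the Ohsawa-Takegoshi theorem comes from Demailly's approximation theorem \cite{D2}. Cutting off along the level sets of a weight, at the expense of a convex function of that weight, is an idea from \cite{DF,BC,GZ}. Lemma \ref{L:mass} is a variant of the relation between maximality and the Monge-Amp\`ere operator on plurifine open sets \cite{ES}. The dimension count in Proposition \ref{P:prop} is modelled on Kodaira's lemma.

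\section{Preliminaries}\label{S:prel}

For orbifolds, orbifold line bundles, currents and singular metrics we follow \cite[Sections 2 and 3]{CM2}. Lebesgue measure on $\C^n$ is denoted by $\lambda$, or by $|\cdot|$.

\subsection{Standard charts}

Let $B_r$ and $\Delta_r$ be the ball and the polydisc of radius $r$ centered at $0\in\C^n$. Put $R=12n$ and $B=B_R$. By Cartan's linearization lemma and a dilation, every point of $X$ is the image of $0$ under an orbifold chart $\pi:B_{2R}\to X$, with group $\Gamma\subset U(n)$, which extends to a larger ball and has the following properties.

\begin{itemize}
\item $L$ and $E$ have frames on which $\Gamma$ acts by characters. (Average a frame and shrink the chart.) The weights are then $\Gamma$-invariant functions, and we scale the frames so that $\varphi\leq0$ and $\rho\leq0$.
\item There is a $\Gamma$-invariant holomorphic function $g\not\equiv0$ with $|g|\leq1$ that vanishes on $\pi^{-1}(Z)$.
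\end{itemize}

We call this a \emph{standard chart}. Unless otherwise stated, constants $C,c>0$ may depend on the chart and on the data in (A)-(C), and may change from line to line.

A section $S$ of $L^p\otimes E\otimes K_{\cX}$ is represented in the chart by a function $s$ which is \emph{equivariant}: $s\circ\gamma=\chi_p(\gamma)s$ for $\gamma\in\Gamma$, where $\chi_p$ is a character. If $\Phi$ is a metric on $L^p\otimes E$, let $\|S\|_\Phi$ be the corresponding $L^2$ norm. It does not depend on $\Omega$. The contribution of $\pi(B_r)$ to $\|S\|_\Phi^2$ is a fixed constant times $\int_{B_r}|s|^2e^{-2\Phi}d\lambda$. The norm of $H_p$ is $\|\cdot\|=\|\cdot\|_{p\varphi+\rho}$. If $\Phi$ is psh, a holomorphic section on $X\setminus Z$ of finite norm extends holomorphically to $\cX$, since in each chart it is locally square integrable (cf.\ \cite[Lemma 4.1]{CM2}).

For a closed subspace $W\subset H_p$ set
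\[
\cK_W(x)=\max\{|s(x)|^2:S\in W,\ \|S\|\leq1\}\,,\qquad \Lambda_W=\log\cK_W-2p\varphi-2\rho\,.
\]
Then $\gamma_W=\frac12dd^c\log\cK_W$, so that
\begin{equation}\label{e:FS}
\gamma_W=p\,dd^c\varphi+dd^c\rho+\tfrac12\,dd^c\Lambda_W\,.
\end{equation}
The difference $\Lambda_W-\log P_W\circ\pi$ is a smooth function independent of $p$ and $W$. The sets $\pi(B_1)$ cover $X$, so \eqref{e:main} amounts to a bound for $\int_{B_1}|\Lambda_W|\,d\lambda$ in each standard chart.

\subsection{Plurisubharmonic functions}

We use two standard facts. First, a sequence of psh functions on a domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ and a.e.\ to a psh function \cite[Theorem 3.2.12]{Ho2}. Second, if $u\leq M$ is psh on $B$ and $\|u\|_{L^1(B)}\leq M$, then
\begin{equation}\label{e:exp}
|B_1\cap\{u<-t\}|\leq Ce^{-ct},\qquad t\geq0,
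\end{equation}
with $C,c>0$ depending only on $M$ and $n$ (cf.\ \cite[Theorem 4.4.5]{Ho1}).

For $\Phi\in L^1(B)$, $x\in B_1$ and $0<r\leq1$, let $\Phi^r(x)$ be the average of $\Phi$ on the ball $B(x,r)$. It is continuous in $x$.

\begin{Lemma}\label{L:mean}
For $f$ holomorphic on $B$ and $x\in B_1$,
\begin{equation}\label{e:mean}
|f(x)|^2\leq Cr^{-2n}e^{2\Phi^r(x)}\int_B|f|^2e^{-2\Phi}\,d\lambda\,.
\end{equation}
If $\Phi$ is psh, then $\Phi^r\geq\Phi$ and $\int_{B_1}(\Phi^r-\Phi)\,d\lambda\leq Cr^2\|\Phi\|_{L^1(B)}$.
\end{Lemma}

\begin{proof}
The number $\log|f(x)|^2-2\Phi^r(x)$ is at most the average of $\log(|f|^2e^{-2\Phi})$ on $B(x,r)$, so \eqref{e:mean} follows from Jensen's inequality. Next, $\Phi^r-\Phi$ is the convolution of the Laplacian of $\Phi$ with a non-negative kernel supported in $\overline B_r$, of integral $c_nr^2$. The mass of this Laplacian on $\overline B_2$ is at most $C\|\Phi\|_{L^1(B)}$.
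\end{proof}

Taking $\Phi=p\varphi+\rho$ and $r=p^{-1/2}$ gives $\Lambda_W\leq n\log p+C+2(\Phi^r-\Phi)$. Hence for $p\geq2$ and every $W$,
\begin{equation}\label{e:upper}
\int_{B_1}\max(\Lambda_W,0)\,d\lambda\leq C\log p\,.
\end{equation}
Our task is therefore to bound $\Lambda_W$ from below.

\begin{Lemma}\label{L:patch}
Let $\psi,v$ be psh on a domain in $\C^n$ and let $a<b$. Suppose that $v\leq\max(\psi,a)$ on $\{\psi<b\}$. Then the function equal to $\psi$ on $\{\psi<b\}$ and to $\max(\psi,v)$ on $\{\psi>a\}$ is well defined and psh.
\end{Lemma}

\begin{proof}
The two definitions agree on $\{a<\psi<b\}$. If $\psi$ is continuous, both sets are open and the claim is clear. In general take, locally, smooth psh functions $\psi_j\searrow\psi$. On $\{\psi_j<b\}\subset\{\psi<b\}$ we have $v\leq\max(\psi_j,a)$, so each $\psi_j$ satisfies the hypothesis. The corresponding psh functions decrease pointwise to the one in the statement.
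\end{proof}

\subsection{Demailly's estimate}

We need the following case of \cite[Th\'eor\`eme 5.1]{D1}; see also \cite[Theorem 4.4]{CM2}. The subscript $ac$ denotes the absolutely continuous part.

\begin{Theorem}\label{T:dem}
Let $V$ be an $n$-dimensional manifold admitting a complete K\"ahler metric, and let $\Psi$ be a psh metric on a line bundle $F$ over $V$. Let $a$ be a measurable $(1,0)$-form with $ia\wedge\overline a\leq(dd^c\Psi)_{ac}$ a.e., and let $f$ be a measurable $F$-valued $(n,0)$-form with $\|f\|_\Psi<\infty$. Suppose that $\alpha=\overline a\wedge f$ is compactly supported, square integrable with respect to $\Psi$, and $\dbar$-closed. Then $\dbar u=\alpha$ has a solution with $\|u\|_\Psi\leq C_n\|f\|_\Psi$.
\end{Theorem}

Indeed, Demailly's theorem bounds $\|u\|_\Psi^2$ by the integral of the squared norm of $\alpha$ relative to the possibly degenerate form $(dd^c\Psi)_{ac}$. By the Cauchy-Schwarz inequality this norm is pointwise at most a constant times that of $f$.

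\section{Bumps and holomorphic sections}\label{S:bumps}

\subsection{Bumps}

Given a standard chart and a psh metric $\psi\leq\varphi$ on $L$, we always write
\[
\eta=\psi+\rho+\log|g|\,.
\]
This is a $\Gamma$-invariant psh function. Since its three terms are non-positive, each of $\varphi,\psi,\rho,\log|g|$ lies between $\eta$ and $0$.

\begin{Definition}
A \emph{bump} for $\psi$ in the given chart is a $\Gamma$-invariant function $G:B\to[0,1]$ with compact support, such that $\psi+G$ is psh and $\eta$ is bounded on $\supp G$.
\end{Definition}

Extended by zero, $G$ is a function on $X$ supported in $X\setminus Z$. For $0\leq t\leq1$, $\psi+tG$ is a psh metric on $L$. If $G\not\equiv0$, then $G>0$ on a set of positive measure, because psh functions which agree a.e.\ are equal.

\begin{Lemma}\label{L:mass}
Let $\psi\leq\varphi$ be a psh metric. If $\langle(dd^c\psi)^n\rangle\neq0$, then $\psi$ has a non-zero bump supported in $\overline B_1$, in some standard chart with trivial group. Conversely, if $\psi$ has a non-zero bump in some standard chart, then $\langle(dd^c\psi)^n\rangle\neq0$.
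\end{Lemma}

\begin{proof}
Choose a standard chart with trivial group in which $\mu=\langle(dd^c\psi)^n\rangle$ charges $B_1$. As $\mu$ does not charge the pluripolar set $\{\eta=-\infty\}$, there is $t>0$ such that $O=B_1\cap\{\eta>-t\}$ has $\mu(O)>0$. Put $\psi'=\max(\psi,-t-1)$. Since $O\subset\{\psi>-t\}$, we have $(dd^c\psi')^n(O)=\mu(O)>0$.

Take smooth psh functions $\eta_j\searrow\eta$ on $B$. The open sets $O_j=B_1\cap\{\eta_j>-t\}$ decrease and contain $O$. Let $v_j$ be the upper semicontinuous regularization of
\[
\sup\{u\in PSH(B):u\leq0,\ u\leq\psi'\text{ on }B\setminus O_j\}.
\]
Then $\psi'\leq v_{j+1}\leq v_j\leq0$, and $v_j=\psi'$ on the open set $(B\setminus\overline B_1)\cup\{\eta_j<-t\}$. By balayage \cite{BT1}, $(dd^cv_j)^n=0$ on $O_j$. The limit $v=\lim v_j$ is a bounded psh function, and
\begin{equation}\label{e:v}
v=\psi'\quad\text{on }(B\setminus\overline B_1)\cup\{\eta<-t\}.
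\end{equation}
The function $w=\max(\eta+t,0)$ is bounded and psh. By the Bedford-Taylor convergence theorem, $w(dd^cv_j)^n\to w(dd^cv)^n$ weakly. These measures vanish on $B_1$, so $(dd^cv)^n(O)=0$. Therefore $v\not\equiv\psi'$.

By \eqref{e:v}, Lemma \ref{L:patch} applies with $a=-t-1$ and $b=-t$. It shows that $\psi+(v-\psi')$ is psh. The support of $v-\psi'$ lies in the compact set $\overline B_1\cap\{\eta\geq-t\}$. Hence $G=(v-\psi')/(t+1)$ is a non-zero bump.

Conversely, let $G$ be a bump and choose $t$ with $\psi>-t$ on $\supp G$. Then $u=\max(\psi,-t)$ and $u+G=\max(\psi+G,-t)$ are bounded psh functions which agree near $\partial B$. If $\langle(dd^c\psi)^n\rangle=0$, then $(dd^cu)^n$ puts no mass on $\{u<u+G\}$. The domination principle \cite[Corollary 4.5]{BT1} gives $G=0$.
\end{proof}

\subsection{From local to global sections}

The next lemma is the only place where (B) is used.

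\begin{Lemma}\label{L:glue}
Fix a standard chart. Let $\Phi_0$ and $\Phi_1=\Phi_0+D$ be psh metrics on $L^p\otimes E$. Assume that $D\geq0$ is bounded and vanishes outside a compact subset of $\pi(B)\setminus Z$ on which $\Phi_0$ is bounded. Put $\Phi=\Phi_0+D/2$. For every equivariant holomorphic function $f$ on $B$ there is a holomorphic section $S$ of $L^p\otimes E\otimes K_{\cX}$ on $\cX$ with
\[
\|S\|_{\Phi_1}^2+\int_B|s-f|^2e^{-2\Phi}\,d\lambda\leq C\int_B|f|^2e^{-2\Phi_1}\,d\lambda\,,
\]
provided the last integral is finite. The constant $C$ depends only on the chart.
\end{Lemma}

\begin{proof}
Denote the last integral by $I$. Let $\vartheta(t)=\frac12\log(1+e^t)$, so that $0<\vartheta'<1$ and $\vartheta''>0$. The metric
\[
\Psi=\Phi_0+\vartheta(D)=\tfrac12\log\big(e^{2\Phi_0}+e^{2\Phi}\big)
\]
is psh, and $\Phi\leq\Psi\leq\Phi+1$. If $\Phi_0,\Phi_1$ are smooth, then
\begin{align*}
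dd^c\Psi&=(1-\vartheta'(D))\,dd^c\Phi_0+\vartheta'(D)\,dd^c\Phi_1+\vartheta''(D)\,dD\wedge d^cD\\
&\geq\vartheta''(D)\,dD\wedge d^cD\,.
\end{align*}
In general, mollify $\Phi_0$ and $\Phi_1$ in the chart. As a difference of psh functions, $D$ lies in $W^{1,1}_{loc}$, so its mollifications converge a.e.\ together with their gradients. By Fatou's lemma the inequality $dd^c\Psi\geq\vartheta''(D)\,dD\wedge d^cD$ remains true. Since $D$ is bounded, it follows that $D\in W^{1,2}$. It also follows that $a=c\,\mathbf 1_{\{0<D<1\}}\partial D$ satisfies $ia\wedge\overline a\leq(dd^c\Psi)_{ac}$ for an absolute constant $c>0$.

Fix a smooth function $\kappa:\mathbb R\to[0,1]$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$. View $f$ as an $n$-form with values in $L^p\otimes E$ over $\pi(B)$. Then $\kappa(D)f$ has compact support in $X\setminus Z$, and
\[
\alpha:=\dbar\big(\kappa(D)f\big)=\overline a\wedge c^{-1}\kappa'(D)f\,.
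\]
This form is square integrable with respect to $\Psi$, since $\Psi$ is bounded on its support. Where $\kappa'(D)\neq0$ we have $\Psi\geq\Phi_1-1$. So Theorem \ref{T:dem}, applied on $X\setminus Z$, gives $u$ with $\dbar u=\alpha$ and $\|u\|_\Psi^2\leq CI$. Hence $\|u\|^2_{\Phi_1}\leq\|u\|_\Phi^2\leq CI$.

The section $S=\kappa(D)f-u$ is holomorphic on $X\setminus Z$ and $\|S\|^2_{\Phi_1}\leq CI$, so it extends to $\cX$. Finally $s-f=(\kappa(D)-1)f-u$ on $B$. The first term vanishes unless $D<1$, and there $\Phi\geq\Phi_1-1$. This gives the remaining estimate.
\end{proof}

\subsection{A lower bound for the Bergman kernel}

\begin{Proposition}\label{P:low}
Fix a standard chart and $M>0$. There is $C_1\geq1$ with the following property. Let $\psi\leq\varphi$ be a psh metric with $\|\psi\|_{L^1(B)}\leq M$, let $G$ be a bump for $\psi$, and for $A\geq1$ and $0<\delta\leq1$ put
\[
Y=B_1\cap\{G\geq\delta\}\cap\{\eta\geq-A\}.
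\]
Let $p\geq2$, let $W\subset H_p$ be a closed subspace of finite codimension $d$, and put
\[
\ell=\log p+d^{1/n},\qquad q=C_1A\ell/\delta\,.
\]
If $q\leq p$, then $|Y\cap\{\Lambda_W<-5Aq\}|\leq e^{-A}+C_1p^{-3}$.
\end{Proposition}

\begin{proof}
In this proof the constants $C$ depend on the chart and on $M$, but not on $C_1$. Since $A\ell\geq\log2$, multiplicative constants can be absorbed in factors $e^{CA\ell}$. Consider the psh metrics on $L^p\otimes E$
\[
\Phi_0=(p-q)\varphi+q(\psi-1)+\rho\,,\qquad\Phi=\Phi_0+\tfrac q2\,G\,,\qquad\Phi_1=\Phi_0+qG\,.
\]
They satisfy the hypotheses of Lemma \ref{L:glue}. Moreover
\begin{equation}\label{e:Phi}
\Phi_1\leq p\varphi+\rho\ \text{ on }X,\qquad \Phi_1\geq p\varphi+\rho-2Aq\ \text{ on }Y.
\end{equation}
Let $r=p^{-2}$. As $\|\Phi\|_{L^1(B)}\leq Cp$, Lemma \ref{L:mean} gives $|B_1\cap\{\Phi^r>\Phi+1\}|\leq Cp^{-3}$. Suppose that $C_1$ is large and the conclusion fails. Then there is a compact set $\Sigma\subset Y$ such that
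\begin{equation}\label{e:Sigma}
|\Sigma|\geq e^{-A},\qquad \Phi^r\leq\Phi+1\ \text{ and }\ \Lambda_W<-5Aq\ \text{ on }\Sigma.
\end{equation}

\emph{Step 1: interpolating polynomials.} Fix algebraically independent $\Gamma$-invariant polynomials $I_1,\dots,I_n$. Let $m=\lfloor d^{1/n}\rfloor$. The products $I_1^{k_1}\cdots I_n^{k_n}$ with $0\leq k_j\leq m$ span a space of dimension $N=(m+1)^n$, where $d<N\leq e^{n\ell}$. Its elements have degree at most $Cm$.

Choose $x_1,\dots,x_N\in\Sigma$ maximizing the modulus of the determinant of a basis of this space evaluated at $N$ points of $\Sigma$. The maximum is not zero, because $|\Sigma|>0$. By Cramer's rule the space contains polynomials $Q_i$ with $Q_i(x_i)=1$, $Q_i(x_j)=0$ for $j\neq i$, and $|Q_i|\leq1$ on $\Sigma$.

The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that a real polynomial $Q$ of degree $k$ on $\mathbb R^{2n}$ satisfies $\sup_B|Q|\leq(8n|B|/|\Sigma|)^k\sup_\Sigma|Q|$. Applied to $|Q_i|^2$, it gives
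\[
\sup_B|Q_i|\leq e^{CA\ell}.
\]

\emph{Step 2: local sections.} Let $x\in Y$. By the Ohsawa-Takegoshi theorem \cite{OT}, there is a holomorphic function $f_0$ on $B$ with $f_0(x)=e^{\Phi_1(x)}$ and $\int_B|f_0|^2e^{-2\Phi_1}d\lambda\leq C$. If $\gamma\in\Gamma\setminus\{1\}$, then $g$ vanishes on the fixed subspace of $\gamma$, so $|x-\gamma x|\geq c|g(x)|\geq ce^{-A}$. The polynomial
\[
T(z)=\prod_{\gamma\neq1}\frac{\langle z-\gamma x,\,x-\gamma x\rangle}{|x-\gamma x|^2}
\]
equals $1$ at $x$, vanishes at the other points of the orbit, and is bounded by $e^{CA}$ on $B$. Thus $f=\sum_{\gamma}\chi_p(\gamma)^{-1}(Tf_0)\circ\gamma$ is equivariant, and
\[
f(x)=e^{\Phi_1(x)},\qquad\int_B|f|^2e^{-2\Phi_1}\,d\lambda\leq e^{CA}.
\]
Let $f_i$ be the function obtained in this way for $x=x_i$.

\emph{Step 3: global sections.} Apply Lemma \ref{L:glue} to $Q_if_i$. In view of \eqref{e:Phi}, we get $S_i\in H_p$ with
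\[
\|S_i\|\leq e^{CA\ell},\qquad\int_B|s_i-Q_if_i|^2e^{-2\Phi}\,d\lambda\leq e^{CA\ell}.
\]
On $\Sigma$ we have $\Phi^r\leq\Phi+1\leq\Phi_1+1-q\delta/2$, and $q\delta=C_1A\ell$. Also $r^{-n}\leq e^{2n\ell}$. So \eqref{e:mean} yields, for all $i,j$ and $C_1$ large,
\[
|s_i(x_j)-Q_i(x_j)f_i(x_j)|\leq e^{CA\ell-C_1A\ell/2}\,e^{\Phi_1(x_j)}\leq\frac1{2N}\,e^{\Phi_1(x_j)}.
\]
Since $N>d$, there are $a_1,\dots,a_N\in\C$ with $\max_i|a_i|=1$ such that $S=\sum a_iS_i\in W$. Choose $j$ with $|a_j|=1$. Then $|s(x_j)|\geq\frac12e^{\Phi_1(x_j)}$ and $\|S\|\leq e^{CA\ell}$. By \eqref{e:Phi},
\[
\Lambda_W(x_j)\geq-4Aq-CA\ell\geq-5Aq
\]
if $C_1$ is large. This contradicts \eqref{e:Sigma}.
\end{proof}

\section{Proofs of Theorems \ref{T:main}, \ref{T:conv} and \ref{T:cpt}}\label{S:proofs}

The link between different parts of $X$ is the following property.

\medskip

(R) There are a standard chart and constants $c_0,C_0,p_0>0$ such that, for $p\geq p_0$, every closed subspace of $H_p$ of codimension at most $c_0p^n$ contains a section $S$ with
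\begin{equation}\label{e:adm}
\|S\|=1,\qquad\sup_{B_1}|s|\geq e^{-C_0p}\quad\text{in this chart.}
\end{equation}

\medskip

Once the chart and $C_0$ are fixed, we call the sections satisfying \eqref{e:adm} \emph{admissible}.

\subsection{Propagation of bumps}

\begin{Lemma}\label{L:cpt}
For every standard chart there is $M$ such that all admissible sections $S\in H_p$, for all $p$, satisfy
\[
\sup_B|s|\leq M,\qquad\big\|\tfrac1p\log|s|\big\|_{L^1(B)}\leq M.
\]
If $S_p\in H_p$ are admissible and $p\to\infty$, then along a subsequence $\frac1p\log|s_p|$ converges in $L^1_{loc}$, in all charts, to a psh metric $\psi\leq\varphi$ on $L$.
\end{Lemma}

\begin{proof}
Since $\varphi,\rho\leq0$, we have $\int_{B_{2R}}|s|^2d\lambda\leq C$. So $|s|$ is bounded on compact subsets of $B_{2R}$, uniformly in $S$ and $p$.

Take any sequence of admissible sections $S_k\in H_{p_k}$ and let $u_k=\frac1{p_k}\log|s_k|$. Cover $X$ by countably many standard charts, including the given one and the one in \eqref{e:adm}. After passing to a subsequence, in each chart $u_k$ either converges in $L^1_{loc}$ or tends to $-\infty$ locally uniformly. On overlaps, the functions $u_k$ of two charts differ by locally uniformly bounded functions. As $X$ is connected, the same alternative holds in all charts, and by \eqref{e:adm} it is the first one. The sequence was arbitrary, so the $L^1$ bound follows.

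If $p_k\to\infty$, the contribution of the transition functions of $E\otimes K_{\cX}$ disappears in the limit. The limits therefore define a psh metric $\psi$ on $L$. By \eqref{e:mean}, $u_k\leq\varphi^r+C_r/p_k$ on $B_1$. Hence $\psi\leq\varphi^r$, and letting $r\to0$ gives $\psi\leq\varphi$.
\end{proof}

\begin{Proposition}\label{P:prop}
Assume {\rm(R)} and fix any standard chart. There are $M>0$ and $0<c_1\leq1$ with the following property. For every $A\geq1$ there are a psh metric $\psi\leq\varphi$ with $\|\psi\|_{L^1(B)}\leq M$ and a bump $G$ for $\psi$ such that
\[
G\geq c_1A^{1-n}\quad\text{on }B_1\cap\{\eta\geq-A\}.
\]
Moreover $|B_1\cap\{\eta<-A\}|\leq Ce^{-cA}$, with $C,c$ independent of $A$.
\end{Proposition}

\begin{proof}
Let $M$ be given by Lemma \ref{L:cpt}. For large $p$ put
\[
\varepsilon=\min\Big(1,\frac{c_0}{n6^{n-1}}\Big)A^{1-n},\qquad m=\lfloor\varepsilon p\rfloor,\qquad N=\lceil5Ap\rceil\leq6Ap.
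\]

\emph{Step 1: approximate division.} Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. For each $j$ and each $m$-th root of unity $\zeta$, require that the restriction of $s$ to the hyperplane $\{z_j=\zeta\}$ vanish to order at least $N$ at $\zeta e_j$. These are at most $nmN^{n-1}\leq c_0p^n$ continuous linear conditions on $S\in H_p$. By (R) they are satisfied by an admissible section $S_p$.

We have $|s_p|\leq M$ on $\Delta_{12}\subset B$. By the Schwarz lemma, $|s_p|\leq M3^{-N}$ on $\{z_j=\zeta\}\cap\Delta_4$. Lagrange interpolation in the variable $z_j$ gives, on $\Delta_4$,
\[
s_p=(z_j^m-1)f_{p,j}+r_{p,j}\,,\qquad r_{p,j}(z)=\sum_{k=0}^{m-1}\frac{z_j^k}{m}\sum_{\zeta^m=1}\zeta^{-k}\,s_p|_{z_j=\zeta}\,,
\]
with $f_{p,j}$ holomorphic. For large $p$,
\begin{equation}\label{e:rem}
|r_{p,j}|\leq M4^m3^{-N}\leq M(4/243)^{Ap}\leq e^{-3Ap}\quad\text{on }\Delta_4.
\end{equation}
Since $|z_j^m-1|\geq1$ for $|z_j|\geq2$, the maximum principle gives $|f_{p,j}|\leq M+1$ on $\Delta_4$.

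\emph{Step 2: passing to the limit.} By Lemma \ref{L:cpt}, along a subsequence $\frac1p\log|s_p|$ converges a.e.\ to a psh metric $\psi\leq\varphi$ with $\|\psi\|_{L^1(B)}\leq M$. The bound for $|B_1\cap\{\eta<-A\}|$ then follows from \eqref{e:exp}. We may also assume that $\frac1p\log|f_{p,j}|\to w_j$ a.e.\ on $\Delta_4$, where $w_j$ is psh or identically $-\infty$.

By \eqref{e:rem}, the functions $\max(|s_p|,e^{-3Ap})$ and $\max(|(z_j^m-1)f_{p,j}|,e^{-3Ap})$ differ by a factor of at most $2$. Also $\frac1p\log|z_j^m-1|\to\varepsilon\log^+|z_j|$ a.e. Therefore
\begin{equation}\label{e:div}
\max(\psi,-3A)=\max\big(w_j+\varepsilon\log^+|z_j|,\,-3A\big),\qquad j=1,\dots,n.
\end{equation}
This holds a.e.\ on $\Delta_4$, hence everywhere on $\Delta_4$, both sides being psh.

\emph{Step 3: the bump.} On $\Delta_4$ put $\tau=\sum_j\log^+|z_j|$ and
\[
v=\frac1n\sum_{j=1}^nw_j+\frac\varepsilon n\Big(1+\frac\eta{2A}\Big),\qquad G_0=\frac\varepsilon n\max\Big(1+\frac{\eta}{2A}-\tau,\,0\Big).
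\]
On $\{\psi>-3A\}$, \eqref{e:div} gives $\frac1n\sum w_j=\psi-\frac\varepsilon n\tau$, so $\max(\psi,v)=\psi+G_0$. On $\{\psi<-2A\}$ we have $\eta<-2A$. There $G_0=0$ and, by \eqref{e:div}, $v\leq\max(\psi,-3A)$. Lemma \ref{L:patch} now shows that $\psi+G_0$ is psh on $\Delta_4$. (If some $w_j\equiv-\infty$, then $\psi\leq-3A$ and $G_0\equiv0$ on $\Delta_4$, and this is trivial.)

The support of $G_0$ lies in $\{\tau\leq1\}\cap\{\eta\geq-2A\}$, a compact subset of $\Delta_3$. Extend $G_0$ by zero to $B$ and let $G=\max_{\gamma\in\Gamma}G_0\circ\gamma$. As $\psi$ and $\eta$ are invariant, $G$ is a bump for $\psi$. Finally $\tau=0$ on $B_1$, so $G\geq\varepsilon/(2n)$ on $B_1\cap\{\eta\geq-A\}$.
\end{proof}

\begin{Proposition}\label{P:equiv}
The pair $(L,h)$ is big if and only if {\rm(R)} holds.
\end{Proposition}

\begin{proof}
If (R) holds, the bump given by Proposition \ref{P:prop} is non-zero for large $A$. So $(L,h)$ is big by Lemma \ref{L:mass}.

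Conversely, let $(L,h)$ be big. Lemma \ref{L:mass} gives a chart, a psh metric $\psi\leq\varphi$ and a non-zero bump $G$ supported in $\overline B_1$. Fix $\delta$ small and $A$ large, so that the set $Y$ of Proposition \ref{P:low} has $|Y|>2e^{-A}$. If $c_0$ is small, $p$ is large and $\codim W\leq c_0p^n$, then $q\leq p$ and $C_1p^{-3}<e^{-A}$. Hence some $x\in Y$ has $\Lambda_W(x)\geq-5Ap$. Since $\varphi(x),\rho(x)\geq-A$, we get $\log\cK_W(x)\geq-9Ap$. This proves (R).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:equiv}, (R) holds. Take $c=c_0$ and $p_0\geq2$ from (R). Let $p\geq p_0$, let $d=\codim W\leq c_0p^n$, and put $\ell=\log p+d^{1/n}$. Fix any standard chart.

The space $W$ contains an admissible section $S$, and $\Lambda_W\geq\log\cK_W\geq2\log|s|$. By Lemma \ref{L:cpt} and \eqref{e:exp},
\begin{equation}\label{e:crude}
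|B_1\cap\{\Lambda_W<-tp\}|\leq Ce^{-ct},\qquad t\geq0.
\end{equation}
Given $A\geq1$, take $\psi$ and $G$ from Proposition \ref{P:prop}, and let $\delta=c_1A^{1-n}$. In Proposition \ref{P:low} we then have $|B_1\setminus Y|\leq Ce^{-cA}$ and $q=C_2A^n\ell$, where $C_2=C_1/c_1$ does not depend on $A$, $p$ or $W$. We claim that
\begin{equation}\label{e:fine}
|B_1\cap\{\Lambda_W<-5C_2A^{n+1}\ell\}|\leq Ce^{-cA}+Cp^{-3}\qquad\text{for all }A\geq1.
\end{equation}
If $q\leq p$, this follows from Proposition \ref{P:low}. If $q>p$, then $5C_2A^{n+1}\ell>5Ap$, and it follows from \eqref{e:crude}.

We integrate the distribution function of $-\Lambda_W$, using \eqref{e:fine} for levels up to $p^2$ and \eqref{e:crude} beyond. This gives
\[
\int_{B_1}\max(-\Lambda_W,0)\,d\lambda\leq C\ell\Big(1+\int_1^\infty A^ne^{-cA}\,dA\Big)+\frac Cp+Cpe^{-cp}\leq C\ell.
\]
Together with \eqref{e:upper} this proves \eqref{e:main}, and (ii) is the case $d=0$. Statement (i) follows from \eqref{e:FS} by a partition of unity and integration by parts.
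\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
If $(L,h)$ is big, (S) follows from \eqref{e:main}. If it is not big, then (R) fails by Proposition \ref{P:equiv}. Fix a standard chart. We can find integers $p_1<p_2<\dots$ and closed subspaces $W_{p_k}\subset H_{p_k}$ with
\[
\codim W_{p_k}\leq p_k^n/k\,,\qquad\cK_{W_{p_k}}\leq e^{-2kp_k}\ \text{ on }B_1.
\]
For the remaining $p$ let $W_p=H_p$. Then $\codim W_p=o(p^n)$, while $\frac1{p_k}\Lambda_{W_{p_k}}\to-\infty$ a.e.\ on $B_1$. So (S) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:eq}]
Every psh metric $\psi\leq\varphi$ a.e.\ satisfies $\psi\leq\varphi^r$ on $B_1$. The regularized supremum $\varphi_{eq}$ of these metrics is therefore psh and at most $\varphi^r$. By Lebesgue's differentiation theorem, $\varphi_{eq}\leq\varphi$ a.e.

By \eqref{e:mean}, $H_p$ is a Hilbert space and $u_p=\frac1{2p}\log\cK_{H_p}\leq\varphi^r+C_r/p$. On the other hand, $u_p$ dominates the corresponding function for the metric $\varphi_{eq}$. This metric is big, so that function tends to $\varphi_{eq}$ in $L^1_{loc}$ by Theorem \ref{T:main}. Thus $\{u_p\}$ is relatively compact in $L^1_{loc}$, and each limit $u$ is a psh metric with $\varphi_{eq}\leq u\leq\varphi$ a.e. Hence $u=\varphi_{eq}$.
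\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cpt}]
Write $F=E\otimes K_{\cX}$, so that $E$ has a continuous metric $\rho$. Take $Z=X^{orb}_{sing}$ and omit $\rho$ from the definition of $\eta$. Then the proofs of \eqref{e:upper}, Lemma \ref{L:mass}, Lemma \ref{L:cpt} and Proposition \ref{P:prop} remain valid: they use neither (B) nor the plurisubharmonicity of $\rho$. As in the proof of Theorem \ref{T:conv}, it follows that (S) implies (R), and that (R) implies that $(L,h)$ is big.

Let $\nu:\widehat X\to X$ be a resolution of singularities. Some powers of $L$ and $E$ are ordinary line bundles on $X$, so $\nu^*L$ and $\nu^*E$ are $\mathbb Q$-line bundles. Psh functions which are locally bounded above extend across nowhere dense analytic sets. Hence psh metrics on $L$ correspond to psh metrics on $\nu^*L$, with the same non-pluripolar mass.

\emph{Step 1.} Suppose that $(L,h)$ is big. Take $\psi$ and a non-zero bump $G$ from Lemma \ref{L:mass}. For $t>0$ let
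\[
\psi'=\max\big(\psi,\ \psi+G+t(|z|^2-R^2)\big)\quad\text{on }B.
\]
This equals $\psi$ outside $\supp G$, so it defines a psh metric on $L$. Mollifying the two entries of the maximum and using Fatou's lemma, we get $(dd^c\psi')_{ac}\geq t\,dd^c|z|^2$ a.e.\ on $\{G>t(R^2-|z|^2)\}$. This set has positive measure for small $t$.

Popovici \cite[Theorem 1.3]{P} proved that a line bundle on a compact complex manifold is big if its first Chern class contains a positive current $T$ with $\int T_{ac}^n>0$. So $\nu^*L$ is big. By Moishezon's theorem we may assume, after further blow-ups, that $\widehat X$ is projective. On a compact K\"ahler manifold, $\psi\leq\varphi$ implies $\int\langle(dd^c\psi)^n\rangle\leq\int\langle(dd^c\varphi)^n\rangle$ \cite{WN}. Hence $\langle c_1(L,h)^n\rangle\neq0$. This proves the necessity.

\emph{Step 2.} Suppose that $\langle c_1(L,h)^n\rangle\neq0$. By Step 1 we may take $\widehat X$ projective and $\nu^*L$ big. Enlarge $Z$ so that $\nu$ is an isomorphism over $X\setminus Z$. Then $X\setminus Z$ is quasi-projective, and (B) holds.

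Let $\varphi_{min}$ be a psh metric with minimal singularities on $\nu^*L$. Since $\varphi$ has positive mass, \cite[Lemma 4.3]{DDL} provides $t\in(0,1)$ and a psh metric $\psi_1$ with $(1-t)\psi_1+t\varphi_{min}\leq\varphi$. Choose a psh metric $\psi_2\leq\varphi_{min}$ whose curvature is a K\"ahler current. Then $\psi=(1-t)\psi_1+t\psi_2$ is at most $\varphi$, and its curvature is a K\"ahler current on $\widehat X$.

Choose a smooth metric $\rho_0\leq\rho$ on $\nu^*E$. For a large integer $b$, $\rho'=b\psi+\rho_0$ is a psh metric on $E'=L^b\otimes E$, and $\rho'\leq b\varphi+\rho$. Theorem \ref{T:main} applies to the spaces $H'_{p-b}$ defined by $(L,h)$ and $(E',\rho')$. These are contained in $H^0_{(2)}(\cX,L^p\otimes F)$ and have a larger norm. Given $W$, the space $W'=W\cap H'_{p-b}$ has $\codim W'\leq\codim W$, and
\[
\Lambda_W\geq\Lambda_{W'}+2(\rho'-b\varphi-\rho).
\]
The last term is a fixed integrable function. With \eqref{e:upper} this gives \eqref{e:main}, after decreasing $c$ and increasing $p_0$. Statements (i), (ii) and (S) follow as before.
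\end{proof}

\subsection{Examples}

In the examples $E$ is trivial.

\begin{Example}[The estimates are optimal]\label{E:sharp}
Let $X=\C^n$ with the Euclidean form, let $L$ be trivial, and let $\varphi=\max(|z|^2,1)$. On $B_{1/2}$ we have $P_p\leq C$ by the sub-mean value inequality. On $\{|z|>1\}$ we have $P_p\geq cp^n$, by comparison with the weight $|z|^2\leq\varphi$.

Take smooth radial probability densities $\chi_1$ and $\chi_2$, compactly supported in $\{|z|>1\}$ and in $B_{1/2}$ respectively. By Newton's theorem, $\chi_1-\chi_2$ is the Laplacian of a smooth function $\chi$ with compact support. Then
\[
\big\langle\gamma_p-p\,dd^c\varphi,\ \chi\,(dd^c|z|^2)^{n-1}\big\rangle=c_n\int(\chi_1-\chi_2)\log P_p\,d\lambda\geq c\log p-C.
\]
So the speed $(\log p)/p$ cannot be improved.

Next let $W$ consist of the sections vanishing to order at least $m$ at $0$. Its codimension $d$ is at most $m^n$. The Schwarz lemma on $B_{3/4}$ gives $P_W\leq C(2/3)^{2m}$ on $B_{1/2}$. Hence $\int_{B_{1/2}}|\log P_W|\,d\lambda\geq cd^{1/n}-C$.
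\end{Example}

\begin{Example}[Assumption (B) is needed]\label{E:B}
Let $X\subset\C^2$ be the union of $\{|z_1|<1,\ |z_2|<3\}$ and $\{|z_1|<3,\ |z_2|<1\}$. Let $\varphi=0$ on the first set and $\varphi=\log^+|z_1z_2|$ on the second. This psh weight is big, since $\varphi+|z|^2-10\leq\varphi$.

The monomials form an orthogonal basis of $H_p$. So $\frac1{2p}\log\cK_{H_p}$ extends to a convex function of $(\log|z_1|,\log|z_2|)$ on the convex hull of the logarithmic image of $X$. If these functions converged to $\varphi$ in $L^1_{loc}(X)$, they would converge pointwise on that image. But on the line $\log|z_1|+\log|z_2|=1$, the weight $\varphi$ equals $0$ on one interval and $1$ on another, which convexity forbids. Thus $\frac1p\log P_p\not\to0$.
\end{Example}

\begin{Example}[Maximal growth of the dimension is not enough]\label{E:dim}
Let $T$ be an elliptic curve. Let $D$ be a line bundle of degree $1$ on $T$ with a smooth positive metric $\varphi_*$, and let $F$ be a non-torsion line bundle of degree $0$ with its flat metric. Let $X$ be the ruled surface obtained by adding a section at infinity $T_\infty$ to the total space of $F^*$. Let $L$ be the tensor product of $\mathcal O(T_\infty)$ with the pull-back of $D$. It is ample. We use local coordinates $(z,w)$, where $dz$ is a global form on $T$ and $w$ is the fiber coordinate in a flat unitary frame.

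For a probability measure $\mu$ on $T$, let $\varphi_\mu$ be the psh metric on $D$ with $dd^c\varphi_\mu=\mu$ and $\int_T(\varphi_\mu-\varphi_*)\,d\lambda=0$. It depends continuously on $\mu$ in $L^1$. Give $L$ the psh metric $h$ with weight $\varphi_\mu(z)+\frac12\log(1+|w|^2)$. \emph{We claim that for some $\mu$ without atoms, $\frac1p\gamma_p$ does not converge to $c_1(L,h)$.} For such $\mu$ all Lelong numbers of $h$ vanish, so $H_p=H^0(X,L^p\otimes K_X)$ for all $p$.

The sections of $L^p\otimes K_X$ are the sums $\sum_{j=1}^{p-1}s_j(z)w^{j-1}dz\wedge dw$ with $s_j\in H^0(T,D^p\otimes F^j)$. The terms are orthogonal. The squared norm of the $j$-th term is $b_{p,j}\int_T|s_j|^2e^{-2p\varphi_\mu}d\lambda$, with $b_{p,j}>0$ independent of $\mu$. Hence
\[
\cK_{H_p}=\sum_{j=1}^{p-1}\cK_{p,j}(z)\,|w|^{2j-2},
\]
where $\cK_{p,j}$ is the kernel of the $j$-th summand. Put $M_{p,j}=\max_T\cK_{p,j}e^{-2p\varphi_*}$. For $k\geq3$, let $O_k$ be the set of those $\mu$ for which there is $p\geq k$ such that all atoms of $\mu$ have mass less than $1/(2p)$ and
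\begin{equation}\label{e:dom}
M_{p,j}<e^{-p^2}M_{p,1}\qquad\text{for }2\leq j<p.
\end{equation}

The set $O_k$ is open in the weak topology. Indeed, the condition on the atoms is open. By Jensen's inequality, $e^{-2p\varphi_\mu}$ is bounded in $L^2$ near any measure satisfying it. So $e^{-2p\varphi_\mu}$ varies continuously in $L^1$ there, and each $M_{p,j}$ is continuous.

The set $O_k$ is also dense. Consider the measures $\mu_0=\frac1p\sum_{i=1}^p\delta_{x_i}$ with $p\geq k$ and $\mathcal O(\sum x_i)\cong D^p\otimes F$. They are dense, since $x_1,\dots,x_{p-1}$ can be chosen freely. For $\mu_0$, a section $s_j$ has finite norm exactly when it vanishes on the divisor $\sum x_i$. As $F$ is not torsion, $M_{p,1}>0$ and $M_{p,j}=0$ for $j\geq2$. The metrics $\max(\varphi_{\mu_0},\varphi_*-t)$ have curvature measures $\mu_t$ without atoms, and $\mu_t\to\mu_0$ as $t\to\infty$. By monotone convergence and finite dimensionality, the numbers $M_{p,j}$ for these metrics decrease to those for $\mu_0$. Condition \eqref{e:dom} is unchanged by adding a constant to the metric, so $\mu_t\in O_k$ for large $t$.

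By Baire's theorem there is $\mu\in\bigcap_kO_k$. It has no atoms, and \eqref{e:dom} holds for infinitely many $p$. Along a subsequence of these, $\frac1{2p}\log(\cK_{p,1}/M_{p,1})$ converges a.e.\ to a psh metric $u(z)$ on $D$. By \eqref{e:dom}, $\frac1{2p}\log(\cK_{H_p}/M_{p,1})\to u(z)$ a.e., hence in $L^1_{loc}$, on $X\setminus T_\infty$. The current $dd^cu$ has no $dw\wedge d\overline w$ component, so it differs from $c_1(L,h)$. This proves the claim.
\end{Example}

\begin{Example}[Kodaira's lemma fails on non-compact manifolds]\label{E:kod}
Let $X$ be the blow-up of $\C^3$ along the Zariski dense curve $\{(t,e^t,e^{it}):t\in\C\}$. It is a closed submanifold of $\C^3\times\mathbb P^1$, hence complete K\"ahler. The pull-back $\varphi$ of $\frac12\log(1+|z|^2)$ is big. We claim that no psh function $\psi\leq\varphi$ on $X$ is strictly psh near a point of the exceptional divisor.

Such a $\psi$ would descend to a psh function of logarithmic growth on $\C^3$. In suitable local coordinates the blow-up is $(t,x,y)\mapsto(t,x,xy)$. Strict positivity in the $y$ direction would give $dd^c\psi$ trace mass at least $cr^4$ on small balls of radius $r$ centered on an open piece of the curve. The Lelong numbers of $\psi$ would then be bounded below along that piece. By Siu's theorem \cite{S} on $\mathbb P^3$ and Chow's theorem, the curve would lie in a proper algebraic set, which is false.
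\end{Example}

\section{Distribution of zeros of random sections}

Given \eqref{e:main}, Theorem \ref{T:SZ} follows by the method of \cite{SZ,BCM,DLM}. We include the argument.

\begin{proof}[Proof of Theorem \ref{T:SZ}]
In a standard chart, $\sum_j\int_B|s^p_j|^2d\lambda=\int_B\cK_{H_p}\,d\lambda<\infty$. So the series defining $\sigma_p$ converges almost surely in $L^2(B)$, and $\sigma_p$ is a holomorphic section on $\cX$.

Let $p\geq p_0$. For a.e.\ $x\in B_1$ we have $\cK_{H_p}(x)>0$, and then $\xi(x)=\sigma_p(x)/\cK_{H_p}(x)^{1/2}$ is a standard complex Gaussian variable. Let $J_p$ be the average of $|\log|\xi||$ over $B_1$. By Jensen's inequality and Fubini's theorem,
\[
\mathbb E\,e^{J_p}\leq\mathbb E\big(|\xi|+|\xi|^{-1}\big)=C<\infty.
\]
Hence $\operatorname{Prob}(J_p>2\log p)\leq Cp^{-2}$. By the Borel-Cantelli lemma, almost surely $J_p\leq2\log p$ for all large $p$. This holds simultaneously in each of countably many charts for which the sets $\pi(B_1)$ cover $X$.

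The Lelong-Poincar\'e formula gives $[\sigma_p=0]-\gamma_p=dd^c\log|\xi|$. Therefore almost surely, for each compact set $K$ and all large $p$,
\[
\big|\big\langle[\sigma_p=0]-\gamma_p,\theta\big\rangle\big|\leq C_K\|\theta\|_{\mathscr C^2}\log p
\]
for all test forms $\theta$ supported in $K$. We conclude by Theorem \ref{T:main}(i), or by Theorem \ref{T:cpt} in the compact case.
\end{proof}

\begin{thebibliography}{XXXXX}

\bibitem[BCM]{BCM} T. Bayraktar, D. Coman and G. Marinescu, {\em Universality results for zeros of random holomorphic sections}, Trans. Amer. Math. Soc. {\bf 373} (2020), 3765--3791.

\bibitem[BCMN]{BCMN} T. Bayraktar, D. Coman, G. Marinescu and V.-A. Nguy\^en, {\em Zeros of random holomorphic sections of big line bundles with continuous metrics}, arXiv:2404.08116.

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor, {\em A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

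\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor, {\em Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. {\bf 72} (1987), 225--251.

\bibitem[Be]{Be} R. Berman, {\em Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. {\bf 131} (2009), 1485--1524.

\bibitem[BC]{BC} B. Berndtsson and Ph. Charpentier, {\em A Sobolev mapping property of the Bergman kernel}, Math. Z. {\bf 235} (2000), 1--10.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, {\em Monge-Amp\`ere equations in big cohomology classes}, Acta Math. {\bf 205} (2010), 199--262.

\bibitem[BG]{BG} Yu. A. Brudnyi and M. I. Ganzburg, {\em On an extremal problem for polynomials in $n$ variables}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 37} (1973), 344--355.

\bibitem[Ch]{Ch} Y.-L. Chiang, {\em Bergman kernel asymptotics for semipositive line bundles near curvature-degenerate points}, arXiv:2609.24869.

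\bibitem[CMM1]{CMM1} D. Coman, X. Ma and G. Marinescu, {\em Equidistribution for sequences of line bundles on normal K\"ahler spaces}, Geom. Topol. {\bf 21} (2017), 923--962.

\bibitem[CMM2]{CMM2} D. Coman, X. Ma and G. Marinescu, {\em Tian's theorem for Moishezon spaces}, arXiv:2407.03193.

\bibitem[CM1]{CM1} D. Coman and G. Marinescu, {\em Equidistribution results for singular metrics on line bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015), 497--536.

\bibitem[CM2]{CM2} D. Coman and G. Marinescu, {\em Convergence of Fubini-Study currents for orbifold line bundles}, Internat. J. Math. {\bf 24} (2013), 1350051.

\bibitem[CMN]{CMN} D. Coman, G. Marinescu and V.-A. Nguy\^en, {\em Holomorphic sections of line bundles vanishing along subvarieties}, arXiv:1909.00328.

\bibitem[DDL]{DDL} T. Darvas, E. Di Nezza and C. H. Lu, {\em The metric geometry of singularity types}, J. Reine Angew. Math. {\bf 771} (2021), 137--170.

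\bibitem[DX]{DX} T. Darvas and M. Xia, {\em The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. {\bf 28} (2024), 1957--1993.

\bibitem[D1]{D1} J.-P. Demailly, {\em Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 457--511.

\bibitem[D2]{D2} J.-P. Demailly, {\em Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem[DMM]{DMM} T.-C. Dinh, X. Ma and G. Marinescu, {\em Equidistribution and convergence speed for zeros of holomorphic sections of singular Hermitian line bundles}, J. Funct. Anal. {\bf 271} (2016), 3082--3110.

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, {\em $L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. {\bf 118} (1983), 593--618.

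\bibitem[DLM]{DLM} A. Drewitz, B. Liu and G. Marinescu, {\em Gaussian holomorphic sections on noncompact complex manifolds}, J. Inst. Math. Jussieu (2025).

\bibitem[ES]{ES} M. El Kadiri and I. M. Smit, {\em Maximal plurifinely plurisubharmonic functions}, Potential Anal. {\bf 41} (2014), 1329--1345.

\bibitem[GZ]{GZ} Q. Guan and X. Zhou, {\em A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. {\bf 181} (2015), 1139--1208.

\bibitem[Ho1]{Ho1} L. H\"ormander, {\em An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ho2]{Ho2} L. H\"ormander, {\em Notions of Convexity}, Birkh\"auser, 1994.

\bibitem[HsM]{HsM} C.-Y. Hsiao and G. Marinescu, {\em Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles}, Comm. Anal. Geom. {\bf 22} (2014), 1--108.

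\bibitem[OT]{OT} T. Ohsawa and K. Takegoshi, {\em On the extension of $L^2$ holomorphic functions}, Math. Z. {\bf 195} (1987), 197--204.

\bibitem[P]{P} D. Popovici, {\em Regularization of currents with mass control and singular Morse inequalities}, J. Differential Geom. {\bf 80} (2008), 281--326.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, {\em Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. {\bf 200} (1999), 661--683.

\bibitem[S]{S} Y.-T. Siu, {\em Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. {\bf 27} (1974), 53--156.

\bibitem[T]{T} G. Tian, {\em On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem[WN]{WN} D. Witt Nystr\"om, {\em Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. {\bf 68} (2019), 579--591.

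\end{thebibliography}
\end{document}
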